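# A short proof of global well-posedness for planar compressible nematic flows with large data and vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Wang proved that the two-dimensional compressible nematic system with a planar director and bulk viscosity $\rho^\beta$, $\beta>4/3$, has unique global strong solutions for large data. Their result covers the plane and the half-plane, with or without vacuum at infinity. We give one short proof of all four cases, valid for every $\beta>1$. The upper bound for the density comes from a single differential inequality. It needs no commutator estimate, no preliminary $L^p$ bound for the density and no spatial weight.

## 1. Introduction

Let $\Omega=\mathbb R^2$ or $\mathbb R^2_+=\{x_2>0\}$. We consider
$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\mu\Delta u+\nabla((\mu+\lambda)\operatorname{div}u)-\nabla d\cdot\Delta d,\\
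d_t+u\cdot\nabla d=\Delta d+|\nabla d|^2d,\qquad d\in\mathbb S^1,
\end{cases}\tag{1}
$$
where $P=\rho^\gamma$, $\lambda=\rho^\beta$ and $\mu>0$ is constant. The initial values of $\rho,\rho u,d$ are $\rho_0,\rho_0u_0,d_0$. On $\partial\mathbb R^2_+$ we impose $u\cdot n=0$, $\operatorname{curl}u=0$ and $\partial_nd=0$. A solution is *strong* if the derivatives in (1) are locally integrable and (1) holds almost everywhere.

We write $\|\cdot\|_r$ for the $L^r$ norm in space, $\|\cdot\|=\|\cdot\|_2$, and $L^sL^r=L^s(0,T;L^r)$. Fix $q>2$, $a\in(1,2)$, $\alpha\in[0,1)$, $\eta_0>0$ and a far-field density $\tilde\rho\ge0$. Put
$$
\langle x\rangle=(e+|x|^2)^{1/2},\quad \bar x=\langle x\rangle\log^{1+\eta_0}(e+|x|^2),\quad
K(\rho)=\frac{\rho^\gamma-\tilde\rho^\gamma-\gamma\tilde\rho^{\gamma-1}(\rho-\tilde\rho)}{\gamma-1}.
$$
There are two cases, each with its own weight $w$.

* **(V)** $\tilde\rho=0$ and $w=\bar x^{a/2}$. Assume $\rho_0\not\equiv0$, $w^2\rho_0\in L^1\cap H^1\cap W^{1,q}$ and $\sqrt{\rho_0}u_0,\nabla u_0\in L^2$.
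* **(NV)** $\tilde\rho>0$ and $w=\langle x\rangle^\alpha$. Assume $\rho_0-\tilde\rho\in H^1\cap W^{1,q}$, $u_0\in H^1$ and $w^2(K(\rho_0)+\rho_0|u_0|^2)\in L^1$.

In both cases assume $\rho_0\ge0$, $|d_0|=1$ and $w\nabla d_0,\nabla^2d_0\in L^2$. In the half-plane assume also that $u_0\cdot n=0$ and $\partial_nd_0=0$ on the boundary.

**Theorem 1.** *Let $\beta>1$ and $\gamma>1$. There is a unique global strong solution of (1) such that, for every $T<\infty$:*

1. *$\rho-\tilde\rho\in C([0,T];H^1\cap W^{1,q})$ and $\sqrt\rho u,\nabla u,w\nabla d,\nabla^2d\in L^\infty L^2$.*
2. *$F\in L^2L^2$ and $\sqrt tF\in L^\infty L^2$ for $F=\sqrt\rho u_t,\ \nabla^2u,\ \nabla d_t,\ \nabla^3d,\ w\nabla^2d$.*
3. *$\sqrt tF\in L^2L^2$ for $F=\nabla u_t,\ \nabla^2d_t,\ \nabla^4d$. Also $\nabla u\in L^{1+1/q}W^{1,q}$ and $\sqrt t\nabla u\in L^2W^{1,q}$.*
4. *In case (V), $\rho\in C([0,T];L^1)$, $w^2\rho\in L^\infty(L^1\cap H^1\cap W^{1,q})$, $\bar x^{-1}u\in L^\infty L^2$ and $\sqrt t\,\bar x^{-1}u_t\in L^2L^2$. Moreover $\int_{\Omega\cap B_N}\rho\ge\frac12\int\rho_0$ on $[0,T]$, where $N$ depends only on $T$, $\gamma$, $\|\rho_0\|_1$, $\|\rho_0\|_\infty$, $\|w^2\rho_0\|_1$, $\|\sqrt{\rho_0}u_0\|$ and $\|\nabla d_0\|$.*
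5. *In case (NV), $u\in L^\infty H^1$ and $w^2(K(\rho)+\rho|u|^2)\in L^\infty L^1$.*

*In addition, $\sup_{t\ge0}\|\rho(t)\|_\infty<\infty$, and $d(t,x)-d_0(x)\to0$ as $|x|\to\infty$.*

Thus $d$ keeps the far-field value of $d_0$. In case (V) the hypotheses allow $u_0$ to be a nonzero constant, and the condition on $u$ at infinity has the usual weak meaning $\bar x^{-1}u,\nabla u\in L^2$.

### Previous results

For $\beta>4/3$, $\alpha>0$ and $\eta_0=\frac38-\frac1{2\beta}$, existence and uniqueness are Theorems 1.1–1.4 of Lei and Wang [LW]. By writing $d$ in terms of its angle, they removed a geometric condition on $d_0$ required by Zhong and Zhou [ZZ]. I know of no other proof of their theorems.

For constant $d$, (1) is the Navier–Stokes model of Vaigant and Kazhikhov [VK], who treated $\beta>3$. Huang and Li [HL] reached $\beta>4/3$ in the plane. Recently Fan, Jiang, Li and Lü [FJLL] reached $\beta>1$, with a time-independent density bound, on the torus and in the plane with far-field vacuum. The endpoint $\beta=1$ was settled by Li, Liang and Ye [LLY] in the plane with far-field vacuum, and by Fan, Huang and Lei [FHL] on the torus.

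The proofs in [HL, LW, FJLL, LLY, FHL] all first improve the integrability of $\rho$, using the potential $(-\Delta)^{-1}\operatorname{div}(\rho u)$ and commutators of Riesz transforms. The density bound in [LW] also uses:

* the Coifman–Meyer estimate, Hardy–BMO duality and the Brezis–Wainger inequality;
* a bound for $\int\rho|u|^{2+\nu}$, and weighted and $L^p$ bounds for $\nabla d$;
* a Green's function analysis in the half-plane.

It is proved separately in each of the four cases.

### What is new

None of these steps is needed here.

* An elementary potential estimate (Lemma 4) bounds the effective viscous flux in $L^\infty$ using only $R=\sup\rho$. It requires no information on where the mass is.
* The pressure terms are estimated crudely, by a power of $R$. The damping effect of the pressure along particle paths absorbs this loss. The result is $R^\beta\le CR\log R$, with no preliminary estimate other than the energy identity.
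* The estimate is uniform as $\tilde\rho\to0$, so it covers both far fields. The half-plane follows by reflection.

Section 3 contains the whole density bound and replaces Lemmas 3.2–3.6 of [LW] and their three counterparts. Sections 4–6 give the construction, the regularity and the uniqueness. They rely only on the classical local theory for smooth data without vacuum.

As by-products we obtain the range $1<\beta\le4/3$, the unweighted case $\alpha=0$ and a time-independent density bound. To my knowledge these are new for (1) in this setting. The endpoint $\beta=1$ is not treated.

Several ideas are borrowed. The use of the angle is from [LW], and the function $\Lambda$ below is from [VK]. The material-derivative estimates are Hoff's [H]; their logarithmic form goes back to [D, HL]. Bounding the flux in $L^\infty$ through both logarithmic estimates appears in [FJLL]. Adding a power of the density level to the energy and exploiting pressure damping appears in [LLY]. The barrier argument is in the spirit of Zlotnik [Z]. The estimate of $\nabla\rho$ follows [HLX], and the uniqueness proof follows the weighted method of [LL].

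## 2. Preliminaries

Until Section 7, $\Omega=\mathbb R^2$. We write $\dot F=D_tF=F_t+u\cdot\nabla F$, $\operatorname{curl}v=\partial_1v_2-\partial_2v_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$.

### Removing the constraint

Regard $d$ as a complex number of modulus one. Then $\nabla d=ibd$ and $d_t=i\tau d$, with $b$ and $\tau$ real. Equality of mixed derivatives gives $\operatorname{curl}b=0$ and $b_t=\nabla\tau$. Since $\Delta d=(i\operatorname{div}b-|b|^2)d$, the director equation says that $\tau=\operatorname{div}b-u\cdot b$. Also
$$\nabla d\cdot\Delta d=b\operatorname{div}b=\operatorname{div}M,\qquad M=b\otimes b-\tfrac12|b|^2I .$$
Hence (1) implies
$$
\begin{cases}
\rho_t+\operatorname{div}(\rho u)=0,\\
\rho\dot u+\nabla P=\mu\Delta u+\nabla((\mu+\lambda)\operatorname{div}u)-b\operatorname{div}b,\\
b_t+\nabla(u\cdot b)=\Delta b,\qquad \operatorname{curl}b=0,
\end{cases}\tag{2}
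$$
with $b_0\in H^1$ and $wb_0\in L^2$. The last equation can be written $\dot b_j=\Delta b_j-\partial_ju\cdot b$. We solve (2) and recover $d$ in Section 5.

### Standard tools

We use the Gagliardo–Nirenberg and Moser inequalities, in particular $\|v\|_4^2\le C\|v\|\|\nabla v\|$ and $\|v\|_\infty^2\le C\|v\|\|\nabla^2v\|$. We also use three classical results.

**Local existence** ([VH]; [K, Chapter II]). Suppose $\tilde\rho>0$, $\inf\rho_0>0$, $\operatorname{curl}b_0=0$ and $U_0=(\rho_0-\tilde\rho,u_0,b_0)\in H^6$. Then the hyperbolic–parabolic system (2) has a unique solution with
$$U=(\rho-\tilde\rho,u,b)\in C([0,T];H^6)\cap C^1([0,T];H^4),\qquad \nabla u,\nabla b\in L^2H^6,\qquad\inf\rho>0.$$
For fixed $\tilde\rho$, the time $T>0$ depends only on upper bounds for $\|U_0\|_{H^6}$ and $1/\inf\rho_0$. The constraint persists because $\operatorname{curl}b$ solves the heat equation. We call these solutions *smooth*.

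**Div–curl estimates.** For vector fields $v\in H^3$ and $2\le r<\infty$,
$$\|\nabla v\|_r\le C(\|\operatorname{div}v\|_r+\|\operatorname{curl}v\|_r),\tag{3}$$
$$\|\nabla v\|_\infty\le C(\|\operatorname{div}v\|_\infty+\|\operatorname{curl}v\|_\infty)\log(e+\|\nabla^2v\|_q)+C\|\nabla v\|+C.\tag{4}$$
These are the Calderón–Zygmund and Beale–Kato–Majda inequalities; see [HL, Section 2] for (4).

**A weighted inequality** [L, Theorem B.1]. Let $X=\{v\in H^1_{\rm loc}:\nabla v\in L^2\}$, with norm $\|v\|_X=\|v\|_{L^2(B_1)}+\|\nabla v\|$. If $2\le k<\infty$ and $\varepsilon k>2$, then
$$\|\bar x^{-1}v\|+\|\langle x\rangle^{-\varepsilon}v\|_k\le C\|v\|_X.\tag{5}$$

Let $\varepsilon>0$ and $2\le r<s\le\infty$. Hölder's inequality and (5), with $1/k=\vartheta(1/r-1/s)$ and $\vartheta>0$ small, give
$$\|Fv\|_r\le C\|\langle x\rangle^\varepsilon F\|_r^{1-\vartheta}\|F\|_s^\vartheta\|v\|_X.\tag{6}$$
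The space $C_c^\infty$ is dense in $X$: truncate the values of $v$, multiply by logarithmic cutoffs, and mollify.

Finally, for a bounded density $\rho\ge0$ put $[v]=\|\sqrt\rho v\|+\|\nabla v\|$. Then
$$\|v\|_X\le C[v]\quad\text{if }\int_{B_N}\rho\ge c>0,\tag{7}$$
$$\|v\|_{H^1}\le C[v]\quad\text{if }v\in H^1,\ \tilde\rho>0\text{ and }\|\rho-\tilde\rho\|\le C.\tag{8}$$
The first is a consequence of Poincaré's inequality on $B_N$. The second follows from $\tilde\rho\|v\|\le\|\rho v\|+\|\rho-\tilde\rho\|_4\|v\|_4$.

## 3. The density bound

Let $(\rho,u,b)$ be a smooth solution on $[0,T]$. Put
$$\nu=2\mu+\lambda,\quad \tilde P=\tilde\rho^\gamma,\quad p=P-\tilde P,\quad G=\nu\operatorname{div}u-p,\quad\omega=\operatorname{curl}u.$$
The momentum equation reads
$$\nabla G+\mu\nabla^\perp\omega=f:=\rho\dot u+b\operatorname{div}b.\tag{9}$$
Testing (2) with $u$ and $b$ gives $E'+D=0$, where
$$E=\int\Big(\tfrac12\rho|u|^2+K(\rho)+\tfrac12|b|^2\Big),\qquad D=\int\Big(\nu(\operatorname{div}u)^2+\mu\omega^2+|\nabla b|^2\Big).$$
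Suppose that
$$\tilde\rho+\|\rho_0\|_\infty+E(0)+\|\nabla u_0\|+\|\nabla b_0\|\le A.$$
**In this section constants depend only on $\mu,\beta,\gamma,A$.** In particular $\|b\|\le C$ and $\int_0^TD\le C$.

Set
$$R=\max\Big\{e,\ \sup_{[0,T]\times\mathbb R^2}\rho\Big\},\qquad\kappa=R^{\max\{\gamma-\beta,0\}}.$$
We have $p^2\le C(P+\tilde P)K(\rho)$. Indeed, by homogeneity we may take $\tilde\rho=1$, and then the quotient of the two sides is bounded near $\rho=0$, $1$ and $\infty$. Hence
$$\frac{P+\tilde P}{\nu}\le C\kappa,\qquad\int\frac{p^2}\nu\le C\kappa.\tag{10}$$

Define $g=\|G\|_\infty$ and
$$
\begin{aligned}
Y&=\int\Big(\frac{G^2}{2\nu}+\frac\mu2\omega^2-M:\nabla u\Big)+C_1(\|\nabla b\|^2+\kappa),\\
Z&=Y^2+\|\sqrt\rho\dot u\|^2+\|\dot b\|^2,\qquad W=\mu\|\nabla\dot u\|^2+\|\nabla\dot b\|^2.
\end{aligned}
$$
Since $\|M\|\le C\|b\|_4^2\le C\|\nabla b\|$, by (10) we can fix $C_1\ge1$ so that
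$$\tfrac18D+\kappa\le Y\le C(D+\kappa),\qquad\int\frac{G^2}{\nu}\le CY.\tag{11}$$
Thus $1\le\kappa\le Y\le Z^{1/2}$. Combining $\|\nabla^2b\|\le\|\dot b\|+C\|b\|_\infty Y^{1/2}$ with $\|b\|_\infty^2\le C\|\nabla^2b\|$ gives
$$\|b\|_\infty^2+\|\nabla^2b\|\le CZ^{1/2},\qquad\|\nabla b\|_4^4\le CYZ.\tag{12}$$

**Proposition 2.** *We have $R\le C$. Moreover, with $C_T$ depending also on $T$,*
$$\sup_{[0,T]}(Y+tZ)+\int_0^T\big(Z+tW+\|\operatorname{div}u\|_\infty\big)\,dt\le C_T.\tag{13}$$

### 3.1 Two energy inequalities

**Lemma 3.** *With $m=3\beta+2\gamma$,*
$$Y'+\tfrac12Z\le C(g+Y)Y,\tag{14}$$
$$Z'+W\le C(g+R^mZ^{1/2})Z.\tag{15}$$

*Proof.* We use $\dot\lambda=-\beta\lambda\operatorname{div}u$, $\dot P=-\gamma P\operatorname{div}u$, and
$$\frac d{dt}\int F=\int(\dot F+F\operatorname{div}u),\qquad\partial_j\dot F=D_t\partial_jF+\partial_ju\cdot\nabla F.$$
These give the pointwise identities
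$$
\begin{aligned}
G\operatorname{div}\dot u&=D_t\frac{G^2}{2\nu}+O\Big(|G||\nabla u|^2+\frac{G^2+P|G|}\nu|\operatorname{div}u|\Big),\\
\omega\operatorname{curl}\dot u&=\tfrac12D_t\omega^2+\omega^2\operatorname{div}u,\\
M:\nabla\dot u&=D_t(M:\nabla u)+O(|b||\dot b||\nabla u|+|b|^2|\nabla u|^2),\\
\nabla b:\nabla\dot b&=\tfrac12D_t|\nabla b|^2+O(|\nabla u||\nabla b|^2).
\end{aligned}
$$
Test (9) with $\dot u$ and the equation for $b$ with $2C_1\dot b$. Adding, we get
$$
\begin{aligned}
Y'+\|\sqrt\rho\dot u\|^2+\|\dot b\|^2\le{}&C\int\Big(|G||\nabla u|^2+\Big(\frac{G^2+P|G|}{\nu}+\omega^2\Big)|\operatorname{div}u|\Big)\\
&+C\int\big(|b||\dot b||\nabla u|+|b|^2|\nabla u|^2+|\nabla u||\nabla b|^2\big).
\end{aligned}
$$
By (10) and (11), $\|\operatorname{div}u\|_\infty\le C(g+\kappa)$ and $\int|G||\operatorname{div}u|\le CY$. So the first integral is at most $C(g+\kappa)Y$. By (12), the second term is at most $CY^{1/2}Z^{3/4}\le\frac12Z+CY^2$. This proves (14).

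For (15), let $\mathcal DF=F_t+\operatorname{div}(uF)$. Then $\mathcal D(\rho F)=\rho\dot F$, and for any vector field $v$,
$$\mathcal D\operatorname{div}v=\operatorname{div}(\dot v+v\operatorname{div}u-v\cdot\nabla u).$$
Applying $\mathcal D$ to the equations for $u$ and $b$ gives
$$
\begin{aligned}
\rho D_t\dot u&=\mu\Delta\dot u+\nabla((\mu+\lambda)\operatorname{div}\dot u)+\operatorname{div}O\big(R^\beta|\nabla u|^2+(R^\gamma+|b|^2)|\nabla u|+|b||\dot b|\big),\\
\mathcal D\dot b&=\Delta\dot b+\operatorname{div}O(|\nabla u||\nabla b|)+O\big(|b||\nabla\dot u|+|b||\nabla u|^2+|\nabla u||\dot b|\big).
\end{aligned}
$$
Test with $2\dot u$ and $2\dot b$. Using $\int|\nabla u||\dot b|^2\le CY^{1/2}\|\dot b\|\|\nabla\dot b\|$ and Young's inequality, we find
$$(Z-Y^2)'+W\le C\Big(R^{2\beta}\|\nabla u\|_4^4+R^{2\gamma}Y+\|\nabla b\|_4^4+(\|b\|_\infty^4+\|\dot b\|^2)Y+\|b\|_\infty^2\|\dot b\|^2\Big).$$
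By (12), the terms containing $b$ are at most $CZ^{3/2}$. Next, $\|\nabla G\|^2+\mu^2\|\nabla\omega\|^2=\|f\|^2\le CRZ$ and $\|G\|^2\le CR^\beta Y$. Hence (3) and (10) give
$$\|\nabla u\|_4^4\le C(\|G\|_4^4+\|\omega\|_4^4+\kappa^3)\le CR^{\beta+1}YZ.$$
So $(Z-Y^2)'+W\le CR^mZ^{3/2}$. Adding $2Y$ times (14) proves (15). ∎

### 3.2 The flux in $L^\infty$

**Lemma 4.** *Let $0\le h\in L^\infty$, $v\in H^1$ and $0<e\ell\le L$. Then, with an absolute constant $C$,*
$$\int_{B_L}\frac{h|v|}{|y|}\,dy\le C\big(\|h\|_\infty\log(L/\ell)\big)^{1/2}\|\sqrt h\,v\|+C\ell\|h\|_\infty\|\nabla v\|.$$

*Proof.* By homogeneity assume $\|h\|_\infty=1$. On $B_L\setminus B_\ell$ use the Cauchy–Schwarz inequality.

Let $v_\ell$ be the mean of $v$ on $B_\ell$, and let $I_h=\int_{B_\ell}h$. By Hölder's and the Poincaré–Sobolev inequalities,
$$\int_{B_\ell}\frac{|v-v_\ell|}{|y|}\le C\ell^{1/2}\|v-v_\ell\|_{L^4(B_\ell)}\le C\ell\|\nabla v\|.$$
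For every $r>0$ we have $\int_{B_\ell}h/|y|\le2\pi r+I_h/r$. Optimizing in $r$,
$$|v_\ell|\int_{B_\ell}\frac h{|y|}\le C|v_\ell|I_h^{1/2}\le C\big(\|\sqrt h\,v\|+\|v-v_\ell\|_{L^2(B_\ell)}\big)\le C\big(\|\sqrt h\,v\|+\ell\|\nabla v\|\big).$$
Adding the three contributions proves the lemma. ∎

**Lemma 5.** *Let $\delta=R^{-m}$. For every number $Q\ge Z^{1/2}$,*
$$g\le C\Big((R\log R)^{1/2}Z^{1/2}+Q+\delta(W/Q)^{1/2}\Big).$$

*Proof.* Fix $x$. The normal component of $\nabla^\perp\omega$ has mean zero on every circle. By (9), the radial derivative of the circular mean of $G$ about $x$ is therefore the circular mean of the normal component of $f$. Integrating in the radius and averaging over $B_L(x)$ gives
$$|G(x)|\le\frac{C\|G\|}L+\frac1{2\pi}\int_{B_L(x)}\frac{|f(y)|}{|x-y|}\,dy.$$
Choose
$$L=R^\beta Q^{-1/2},\qquad\ell=\delta R^{-1}Q^{-1/2}.$$
Then $\log(L/\ell)=(\beta+m+1)\log R$, whatever the size of $Q$. Since $Y\le Q$, we have $\|G\|/L\le CQ$.

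By Lemma 4 with $(h,v)=(\rho,\dot u)$, the term $\rho\dot u$ of $f$ contributes at most
$$C(R\log R)^{1/2}Z^{1/2}+C\delta(W/Q)^{1/2}.$$
By Lemma 4 with $(h,v)=(|b|,\operatorname{div}b)$, the other term contributes at most
$$C\|b\|_\infty\big((\log R)^{1/2}\|\nabla b\|+\ell\|\nabla^2b\|\big)\le C(\log R)^{1/2}Z^{1/2}.$$
Here we used (12) and $\ell\le Z^{-1/4}$. ∎

### 3.3 Proof of Proposition 2

**Step 1: one differential inequality.** Let
$$\sigma=\min\{t,1\},\qquad H=2Y+\sigma Z,\qquad Q=(H/\sigma)^{1/2},\qquad\Phi=\log Y+\delta\log H\ge0.$$
Since $\sigma'\le1$, Lemma 3 gives $H'+\sigma W\le C(g+R^mZ^{1/2})H$. Together with (14), this yields
$$\Phi'+\frac Z{2Y}+\frac{\delta W}{Q^2}\le C(g+Z^{1/2}).$$
We have $\kappa\log Y\le\kappa\log\kappa+Y$, $\kappa\delta\le1$ and $H\le3Z$. Therefore $\kappa\Phi\le C(Y\log R+Z^{1/2})$.

Add $\kappa\Phi+g$ to both sides and apply Lemma 5. Then use
$$
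\begin{gathered}
C\delta(W/Q)^{1/2}\le\frac{\delta W}{2Q^2}+C'Q,\qquad Q\le Z^{1/2}+(2Y/\sigma)^{1/2},\\
C(R\log R)^{1/2}Z^{1/2}\le\frac Z{4Y}+C'(R\log R)Y.
\end{gathered}
$$
The result is
$$\Phi'+\kappa\Phi+g+\frac Z{4Y}+\frac{\delta\sigma W}{2H}\le\mathcal F:=C_2\Big((R\log R)Y+(Y/\sigma)^{1/2}\Big).\tag{16}$$

**Step 2: the integral of $\mathcal F$.** We claim that
$$\int_s^t\mathcal F\le C_3R\log R\,\big(1+\kappa(t-s)\big)\qquad(0\le s\le t\le T).\tag{17}$$
By (11), $\int_s^tY\le C(1+\kappa(t-s))$. So only the term $(Y/t)^{1/2}$ on $(0,T_1)$, where $T_1=\min\{T,1\}$, needs attention.

Let $t_0\le T_1$ be the largest time with $\int_0^{t_0}\mathcal F\le1$. If $t_0=T_1$, we are done. Otherwise, note that $Y(0)\le C\kappa$, so $\Phi(0)\le C\log R$. By (16), $Y\le e^\Phi\le R^C$ on $[0,t_0]$. Hence $1=\int_0^{t_0}\mathcal F\le R^C\sqrt{t_0}$, which gives $\int_{t_0}^1dt/t\le C\log R$. Using $(Y/t)^{1/2}\le Y+1/t$ on $(t_0,T_1)$ proves (17).

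**Step 3: a barrier along particle paths.** Let $\Lambda(\rho)=2\mu\log\rho+\rho^\beta/\beta$. The continuity equation gives
$$D_t\Lambda(\rho)=-\nu\operatorname{div}u=-G-P+\tilde P.$$
By (16), along any particle path the function $\Theta=\Lambda(\rho)+\Phi$ satisfies
$$\Theta'+P+\kappa\Phi\le\mathcal F+\tilde P.\tag{18}$$

Suppose that $\Theta\ge R^\beta/(2\beta)$ at some time. Then $\Lambda(\rho)$ or $\Phi$ is at least $R^\beta/(4\beta)$. In the first case $\rho\ge cR$. In the second, $\kappa\Phi\ge R^\gamma/(4\beta)$. In both cases
$$P+\kappa\Phi\ge c_1R^\gamma.$$

Because $\beta>1$ and $\gamma>1$, we have $\kappa R\log R=o(R^\gamma)$. Also $\Theta(0)\le C\log R$. So there is a constant $R_0>e$ such that $R\ge R_0$ implies
$$\Theta(0)<\frac{R^\beta}{2\beta},\qquad C_3\kappa R\log R+\tilde P\le c_1R^\gamma.$$

Assume $R\ge R_0$. If $\Theta(t)>R^\beta/(2\beta)$, integrate (18) from the last earlier time at which $\Theta=R^\beta/(2\beta)$, and use (17). We find that, at all times and on all paths,
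$$\Lambda(\rho)\le\Theta\le\frac{R^\beta}{2\beta}+C_3R\log R.$$
The supremum of the left side is $\Lambda(R)\ge R^\beta/\beta$. Thus $R^\beta\le2\beta C_3R\log R$, and so $R\le C$.

Now $\kappa$ and $1/\delta$ are bounded. Integrating (16) bounds $\Phi$, hence $Y$ and $H$, and then $\int_0^T(g+Z+\sigma W)$. This proves (13). ∎

## 4. Global smooth approximations

Let $j_n$ be standard mollifiers and put $b_0^n=j_n*b_0$. We define the remaining data and the far-field densities $\tilde\rho_n>0$ as follows.

* In case (NV), let $\tilde\rho_n=\tilde\rho$, $\rho_0^n=\tilde\rho+(1-\frac1n)j_n*(\rho_0-\tilde\rho)$ and $u_0^n=j_n*u_0$.
* In case (V), choose $u_0^n\in C_c^\infty$ with $u_0^n\to u_0$ in $X$. Let $\tilde\rho_n=n^{-1}(1+\|u_0^n\|^2)^{-1}$ and $\rho_0^n=\tilde\rho_n+j_n*\rho_0$.

In case (V), (6) shows that $\|\sqrt{\rho_0^n}u_0^n\|\to\|\sqrt{\rho_0}u_0\|$. The potential energy density relative to $\tilde\rho_n$ is at most $Cj_n*\rho_0$. So in both cases Proposition 2 applies with $A$ independent of $n$.

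Fix $T$ and consider the maximal smooth solution with these data, at times $t\le T$. We drop the index $n$. **From now on constants may depend on $T$ and the data, but not on $n$ or on the lifespan.** The continuity equation gives $\frac d{dt}\|\rho-\tilde\rho_n\|\le C\|\operatorname{div}u\|$, so $\|\rho-\tilde\rho_n\|\le C$.

Let $\mathcal V=X$ in case (V) and $\mathcal V=H^1$ in case (NV).

**Lemma 6.** *For $v\in H^1$ and $2\le r<\infty$, we have $\|v\|_{\mathcal V}+\|\sqrt\rho v\|_r\le C_r[v]$.*

*Proof.* Case (NV) follows from (8). In case (V), write $\rho=\rho^{(1)}+\rho^{(2)}$, where the two parts solve the continuity equation with data $j_n*\rho_0$ and $\tilde\rho_n$.

By (13), $C^{-1}\tilde\rho_n\le\rho^{(2)}\le C\tilde\rho_n$. Hence $\|\sqrt{\rho^{(2)}}v\|_r\le C\sqrt{\tilde\rho_n}\|v\|_{H^1}\le C[v]$.

The part $\rho^{(1)}$ has mass $M_0=\|\rho_0\|_1$, and
$$\frac d{dt}\int\langle x\rangle\rho^{(1)}\le\int\rho^{(1)}|u|\le(2M_0E(0))^{1/2}.$$
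So $\int\langle x\rangle\rho^{(1)}\le C$, and $\int_{B_N}\rho^{(1)}\ge M_0/2$ for some $N$. For large $n$, this $N$ depends only on the quantities listed in Theorem 1. Now apply (7), and (6) with $F=\sqrt{\rho^{(1)}}$, $\varepsilon=1/r$ and $s=\infty$. ∎

**Lemma 7.** *The function $\varphi=Z^{1/2}+\|f\|_q$ satisfies $\int(\varphi^{1+1/q}+t\varphi^2)\,dt\le C$. Moreover*
$$\|\rho-\tilde\rho_n\|_{H^1\cap W^{1,q}}\le C,\qquad\|\nabla^2u\|\le CZ^{1/2},\qquad\|\nabla u\|_{W^{1,q}}\le C\varphi.$$

*Proof.* Fix $\vartheta$ with $\frac{q-2}q<\vartheta<\frac{q-1}{q+1}$. Interpolating between $L^2$ and a suitable $L^r$, Lemma 6 gives
$$\|\rho\dot u\|_q\le CZ^{(1-\vartheta)/2}(Z+W)^{\vartheta/2}.$$
Also $\|b\operatorname{div}b\|_q\le C\|b\|_{H^1}\|b\|_{H^2}\le CZ^{1/2}$. By (13), $\int t^\vartheta\varphi^2\,dt\le C$. Hölder's inequality and the upper bound on $\vartheta$ give the first claim.

By (9), the field $(G,-\mu\omega)$ has divergence $f_1$ and curl $-f_2$. So (3) gives
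$$\|(G,\omega)\|_{H^1}\le CZ^{1/2},\qquad\|(G,\omega)\|_\infty\le C\|(G,\omega)\|_{W^{1,q}}\le C\varphi.$$
From $\operatorname{div}u=(G+p)/\nu$ and from the continuity equation,
$$|\nabla\operatorname{div}u|\le C|\nabla G|+C(1+|G|)|\nabla\rho|,\tag{19}$$
$$\frac d{dt}\|\nabla\rho\|_r\le C\|\nabla u\|_\infty\|\nabla\rho\|_r+C\|\nabla^2u\|_r\qquad(r=2,q).\tag{20}$$

Let $y=e+\|\nabla\rho\|_q$. By (3) and (19), $\|\nabla^2u\|_q\le C\varphi y$. By (4), $\|\nabla u\|_\infty\le C\varphi\log(e+\varphi)\log y$. Then (20) gives $(\log\log y)'\le C\varphi\log(e+\varphi)$, and the right side has bounded integral. Hence $y\le C$ and $\|\nabla u\|_{W^{1,q}}\le C\varphi$.

Finally, $\|G\nabla\rho\|\le C\|G\|_{H^1}\|\nabla\rho\|_q$, so (19) gives $\|\nabla^2u\|\le C(Z^{1/2}+\|\nabla\rho\|)$. Now (20) with $r=2$ finishes the proof. ∎

**Lemma 8.** *Each approximate solution is global.*

*Proof.* Here constants may depend on $n$. Suppose the lifespan $T^*$ is finite. By (13) and Lemma 7, the quantities $\rho$, $1/\rho$, $\|\nabla\rho\|_q$ and $\|(u,b)\|_{H^2}$ are bounded on $[T^*/2,T^*)$, and $\|\nabla u\|_\infty$ is square integrable there.

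After division by $\rho$, the momentum equation expresses
$$u_t-\operatorname{div}\Big(\frac\mu\rho\nabla u\Big)-\nabla\Big(\frac{\mu+\lambda}\rho\operatorname{div}u\Big)$$
as a sum of terms $F(U)\nabla U$ and $\nabla h(\rho)\nabla u$, with $F$ and $h$ smooth. Apply $\partial^k$, $1\le|k|\le6$, to the system and test with $\partial^kU$. In the equations for $u$ and $b$, integrate by parts once.

Besides the dissipation, the resulting terms are $\int|\partial^k\rho|^2\operatorname{div}u$, $\int\rho\,\partial^k\rho\operatorname{div}\partial^ku$, and products of $\partial^k\rho$ or $\nabla\partial^k(u,b)$ with
$$\partial^i(F(U)\nabla U)\quad(|i|\le5)\qquad\text{or}\qquad\partial^i\nabla h(\rho)\,\partial^j\nabla u\quad(|i|+|j|\le5).$$
Since $U$ is bounded, Moser's inequality bounds the first type in $L^2$ by $C\|U\|_{H^6}$. With $q^*=2q/(q-2)$, the Gagliardo–Nirenberg inequalities bound the second type by
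$$C\big(\|\nabla h(\rho)\|_{H^5}\|\nabla u\|_\infty+\|\nabla\rho\|_q\|\nabla u\|_{W^{5,q^*}}\big)\le\varepsilon\|\nabla u\|_{H^6}+C_\varepsilon(1+\|\nabla u\|_\infty)\|U\|_{H^6}.$$
Since $\|U\|$ is bounded, absorption gives
$$\frac d{dt}\|\nabla U\|_{H^5}^2\le C(1+\|\nabla u\|_\infty^2)(1+\|\nabla U\|_{H^5}^2).$$
So $\|U\|_{H^6}$ stays bounded and the solution extends beyond $T^*$, a contradiction. ∎

## 5. Existence and regularity

For a function $\psi(t)\ge0$ we write

* $\psi\in\mathcal A$ if $\int_0^T\psi^2\,dt+\sup_{t\le T}t\psi^2\le C$;
* $\psi\in\mathcal B$ if $\int_0^Tt\psi^2\,dt\le C$.

Then $\mathcal A\subset\mathcal B$, the product of two members of $\mathcal A$ lies in $\mathcal B$, and both classes are closed under geometric means. We know that $Z^{1/2}\in\mathcal A$ and $W^{1/2},\varphi\in\mathcal B$. The equation for $b$ gives $\|\nabla^3b\|\le\|\nabla\dot b\|+C\varphi\in\mathcal B$.

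### Weights

We have $|u|\le C\|u\|_X+C\langle x\rangle\|\nabla u\|_\infty\le C\varphi\langle x\rangle$ and $|\nabla w|\le Cw/\langle x\rangle$. Hence $|u\cdot\nabla w|\le C\varphi w$. The computations below are made with $\min\{w,k\}$ in place of $w$, and then $k\to\infty$.

Test the equation for $b$ with $w^2b$, and its gradient with $w^2\nabla b$:
$$
\begin{aligned}
\tfrac d{dt}\|wb\|^2+\|w\nabla b\|^2&\le C\varphi\|wb\|^2,\\
\tfrac d{dt}\|w\nabla b\|^2+\|w\nabla^2b\|^2&\le C\varphi\|w\nabla b\|^2+C\varphi^2\|wb\|^2.
\end{aligned}
$$
Multiply the second inequality by $t$. Gronwall's lemma gives
$$\|wb\|\le C,\qquad\|w\nabla b\|\in\mathcal A,\qquad\|w\nabla^2b\|\in\mathcal B.\tag{21}$$

In case (NV), let $\mathcal E=\frac12\rho|u|^2+K(\rho)$. Test the momentum equation with $w^2u$. Using $K_t+\operatorname{div}(Ku)=-p\operatorname{div}u$ and $|\nabla w|\le C$, we get
$$\frac d{dt}\int w^2\mathcal E+\mu\|w\nabla u\|^2\le C\varphi\int w^2\mathcal E+C\|u\|(\|w\nabla u\|+\|wp\|)+C\|u\|_\infty\|wb\|\|w\nabla b\|.$$
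Here $\|u\|\le C$, $p^2\le CK$ and $\|u\|_\infty\in\mathcal A$. The initial values of $\int w^2\mathcal E$ are bounded, because $w(\rho_0-\tilde\rho)$ and $wu_0$ lie in $L^2$; for the latter, note that $\rho_0\ge\tilde\rho/2$ outside a ball. Hence $\int w^2\mathcal E\le C$.

### The limit

By Lemma 6, $\|u\|_{\mathcal V}\le C$ and $\|\dot u\|_{\mathcal V}\in\mathcal B$. It follows that $\rho_t$, $(\rho u)_t$, $b_t$ and $\sqrt t\,u_t$ are bounded in $L^2L^2_{\rm loc}$. By the Aubin–Lions lemma and a diagonal argument, a subsequence converges for every $T$: the densities locally uniformly, and $(u,b)$ in $L^2H^1_{\rm loc}$.

The limit solves (2) with the given data. It inherits the time-independent density bound and the lower bound on $\int_{B_N}\rho$. By weak lower semicontinuity, it also inherits the uniform bounds, the bounds in $\mathcal A$ and $\mathcal B$, and $\nabla u\in L^{1+1/q}W^{1,q}$. From now on $(\rho,u,b)$ denotes the limit.

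Since $\nabla u\in L^1(H^1\cap W^{1,q})$, the flow maps $y\mapsto x(t,y)$ are uniformly bi-Lipschitz $C^1$ diffeomorphisms. They are continuous in $t$ with values in $C^1_{\rm loc}$, and $\langle x(t,y)\rangle$ is comparable to $\langle y\rangle$. Moreover
$$\rho(t,x(t,y))=\rho_0(y)e^{-J(t,y)},\qquad J=\int_0^t\operatorname{div}u(s,x(s,y))\,ds\in C([0,T];H^1\cap W^{1,q}).$$
This formula gives the stated continuity of $\rho$ in time. In case (V) it also gives $w^2\rho\in L^\infty(L^1\cap H^1\cap W^{1,q})$.

### Time derivatives

Let $\zeta=\langle x\rangle^{1/2}$ in case (V) and $\zeta=1$ in case (NV). Then $\zeta\le w$ and $\zeta\sqrt\rho\le C$.

We first show that $\|\zeta\nabla^2u\|\in\mathcal B$. For a vector field $v\in H^1$,
$$|\nabla v|^2=(\operatorname{div}v)^2+(\operatorname{curl}v)^2-2\det\nabla v.$$
Multiply by truncations of $\zeta^2$ and integrate the determinant by parts. Since $|\nabla\zeta^2|\le1$,
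$$\|\zeta\nabla v\|\le C\big(\|\zeta\operatorname{div}v\|+\|\zeta\operatorname{curl}v\|+\|v\|_{H^1}\big).$$
Now $\|\zeta f\|\le C(\|\sqrt\rho\dot u\|+\|b\|_\infty\|w\nabla b\|)\in\mathcal B$. Taking $v=(G,-\mu\omega)$ gives $\|\zeta\nabla(G,\omega)\|\in\mathcal B$. Since $\|G\|_\infty\in\mathcal B$ and $\|\zeta\nabla\rho\|\le C$, (19) gives $\|\zeta\nabla\operatorname{div}u\|\in\mathcal B$. Taking $v=\partial_ju$ proves the claim.

Next, Sobolev's inequality on unit balls and (5) give
$$\psi:=\|\zeta^{-1/2}u\|_\infty^2\le C\big(\|\zeta^{-1/2}u\|_{10}^2+\|\nabla u\|_4^2\big)\le C(1+\|\nabla^2u\|)\in\mathcal A.$$
For every $F$ we have $\||u|F\|^2\le\psi\|\zeta F\|\|F\|$. Together with (21), this shows that $\||u|F\|$ lies in $\mathcal A$ for $F=\sqrt\rho\nabla u,\ b,\ \nabla b$, and in $\mathcal B$ for $F=\nabla^2u,\ \nabla^2b$.

Since $u_t=\dot u-u\cdot\nabla u$ and $b_t=\dot b-u\cdot\nabla b$, we conclude that
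$$\|\sqrt\rho u_t\|,\ \|b_t\|\in\mathcal A,\qquad\|\nabla u_t\|,\ \|\nabla b_t\|\in\mathcal B.$$
In case (V), (5) and (7) now give the bounds for $\bar x^{-1}u$ and $\bar x^{-1}u_t$.

### The director

Put $\tau=\operatorname{div}b-u\cdot b$. Then $\nabla\tau=b_t$ and $\|\tau\|_{H^1}\in\mathcal A$. Define
$$d=d_0\exp\Big(i\int_0^t\tau\,ds\Big).$$
Then $d_t=i\tau d$ and $\nabla d=ibd$. By the computation in Section 2, $(\rho,u,d)$ solves (1).

Differentiate these two identities and use $\|b\|_{H^1}+\|wb\|\le C$. This gives $\|w\nabla d\|+\|\nabla^2d\|\le C$ and
$$
\begin{aligned}
\|w\nabla^2d\|+\|\nabla^3d\|+\|\nabla d_t\|&\le C\big(1+\|w\nabla b\|+\|b\|_{H^2}+\|\tau\|_{H^1}\big)\in\mathcal A,\\
\|\nabla^4d\|+\|\nabla^2d_t\|&\le C\big(1+\|\nabla^3b\|+\|\nabla b_t\|+\|b\|_{H^2}^2+\|\tau\|_{H^1}^2\big)\in\mathcal B.
\end{aligned}
$$
Finally, $\int_0^t\tau\,ds$ lies in $L^2$ and has gradient $b-b_0\in H^1$. So it lies in $H^2$ and tends to zero at infinity. This proves the existence part of Theorem 1 in the plane.

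## 6. Uniqueness

Let $(\hat\rho,\hat u,\hat d)$ be the solution just constructed, and put $z=\hat u_t+\hat u\cdot\nabla\hat u$. Recall that $\|z\|_{\mathcal V}\in\mathcal B$. Let $(\rho,u,d)$ be another strong solution with the same data and with properties 1–5. We will not use the bound on $\nabla^4d$.

Both solutions satisfy (2). Put
$$\xi=\rho-\hat\rho,\qquad v=u-\hat u,\qquad h=b-\hat b,\qquad I(t)=\int_0^t[v]^2\,ds,$$
where $[v]$ is formed with $\rho$. With $D_t=\partial_t+u\cdot\nabla$,
$$
\begin{aligned}
D_t\xi+\xi\operatorname{div}u&=-v\cdot\nabla\hat\rho-\hat\rho\operatorname{div}v,\\
D_th_j+\partial_ju\cdot h-\Delta h_j&=-\partial_j(v\cdot\hat b),\\
\rho D_tv-\mu\Delta v-\nabla((\mu+\lambda)\operatorname{div}v)&=-\rho v\cdot\nabla\hat u-\xi z+\operatorname{div}S,
\end{aligned}
$$
where $|S|\le C|\xi|(1+|\nabla\hat u|)+C(|b|+|\hat b|)|h|$.

Let $\theta=\langle x\rangle^{(1+a)/2}$ in case (V) and $\theta=1$ in case (NV). Then
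$$\|\theta^{-1/2}v\|_4+\|\theta|v||\nabla\hat\rho|\|+\||v||\hat b|\|\le C\|v\|_{\mathcal V}\le C[v],\qquad\|\theta^{-1/2}z\|_4\in\mathcal B.$$
In case (V) this follows from (5)–(7), because $1<\frac{1+a}2<a$. In case (NV) it follows from (8) and Sobolev's inequality.

Test the first two equations with $\theta^2\xi$ and $h$, using cutoffs and $|u|\le C(1+\|\nabla u\|_\infty)\langle x\rangle$. We get
$$\tfrac d{dt}\|\theta\xi\|\le C(1+\|\nabla u\|_\infty)\|\theta\xi\|+C[v],\qquad\tfrac d{dt}\|h\|^2\le C\|\nabla u\|_\infty\|h\|^2+C[v]^2.$$
Hence $\|\theta\xi\|^2\le CtI$ and $\|h\|^2\le CI$.

Now test the third equation with $v$. This is allowed because $C_c^\infty$ is dense in $\mathcal V$ and every term acts continuously on $\mathcal V$. Since $\int|\xi||z||v|\le\|\theta\xi\|\|\theta^{-1/2}z\|_4\|\theta^{-1/2}v\|_4$, we obtain
$$\frac d{dt}\|\sqrt\rho v\|^2+2\mu\|\nabla v\|^2\le C\|\nabla\hat u\|_\infty\|\sqrt\rho v\|^2+\Psi I^{1/2}[v],$$
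where
$$\Psi=C\sqrt t\,\big(1+\|\theta^{-1/2}z\|_4+\|\nabla\hat u\|_\infty\big)+C\big(\|b\|_\infty+\|\hat b\|_\infty\big)\in L^2(0,T).$$

There is no contribution from $t=0$. Indeed, both momenta have time derivatives in $L^2L^2_{\rm loc}$, so $\rho v=\rho u-\hat\rho\hat u-\xi\hat u\to0$ in $L^2_{\rm loc}$ as $t\to0$. We therefore integrate the identity for $\frac d{dt}\int\chi(x/k)\rho|v|^2$ from $0$, with $\chi$ a cutoff, and let $k\to\infty$. The cutoff error vanishes because $\rho|u||v|^2\in L^\infty L^1$.

By Young's inequality and Gronwall's lemma, $\|\sqrt\rho v\|^2+I=0$. Thus $v$, $\xi$ and $h$ vanish. Both directors then solve $d_t=i\tau d$ with the same real $\tau$ and the same initial value, so $d=\hat d$.

## 7. The half-plane

Let $x^*=(x_1,-x_2)$. The system (1) and all the weights are invariant under
$$(\rho,u_1,u_2,d)(x)\longmapsto(\rho,u_1,-u_2,d)(x^*).$$
Extend the data to the plane so that they are fixed by this reflection. The conditions $u_0\cdot n=0$ and $\partial_nd_0=0$ ensure that the extended $u_0$ is in $H^1_{\rm loc}$ and the extended $d_0$ is in $H^2_{\rm loc}$. So the extended data satisfy the hypotheses in the plane.

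By uniqueness, the solution in the plane is fixed by the reflection. Then $u_2$, $\operatorname{curl}u$ and $\partial_2d$ are odd in $x_2$. They lie in $H^1_{\rm loc}$ for almost every $t$, so their traces on $\{x_2=0\}$ vanish. The restriction to $\mathbb R^2_+$ is the required solution.

Conversely, a half-plane solution with properties 1–5 satisfies $u_2=\partial_2u_1=0$ and $\partial_2d=0$ on the boundary. Its reflected extension therefore has $u\in W^{2,q}_{\rm loc}$ and $d\in H^3_{\rm loc}$ for almost every $t$. It is a strong solution in the plane with all the properties used in Section 6, so it is the solution constructed above. This completes the proof of Theorem 1. ∎
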